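\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\sl Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}\newcommand{\one}{\mathbf 1}\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Irr}{Irr}

\title{Shallow measurements of string-net codes and a classification of the protected logical observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
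The toric code can be read by measuring all its qubits at once, and the result survives the loss of the outcomes in any disc. We determine which logical observables of an arbitrary Levin--Wen code can be read in this way. We allow any genus, any encoded anyons, arbitrary ancillas, local circuits of sublinear depth, unrestricted classical decoding and a vanishing probability of error. We first prove that the observables read by such a measurement are Wilson networks of a single symmetric subcategory of the anyons. We then construct, for every symmetric subcategory, a measurement which reads all its networks. As a consequence no logical bit of the Fibonacci code can be read in this way. For a code without encoded anyons, a complete basis can be read exactly when some subcategory equals its own centralizer.
\end{abstract}

\section{Introduction}

A unitary fusion category $\cC$ and a triangulated surface define a quantum code, the Levin--Wen or string-net code \cite{LW,KKR}. Its anyons form the Drinfeld center $\cZ$ of $\cC$. Its logical operators are Wilson networks, that is, graphs coloured by $\cZ$.

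We start by recalling how the simplest of these codes are read \cite{Ki,DKLP}. For a finite group $G$, the code states are the gauge invariant functions of a flat $G$-connection on the lattice. One measures the group element on every edge and computes the holonomies from the outcomes. The quantum part of this procedure takes one step. The procedure is also as well protected as the code itself: if all the outcomes in a disc are lost, however long and winding the disc may be, the remaining ones still give the holonomies.

For a general code, such as the Fibonacci code, the usual procedure first brings the information to one place by a sequence of $F$-moves \cite{KKR}. With local gates this takes a time which grows linearly with the size of the system. This leads to the following problem.

\begin{quote}
Which logical observables of a string-net code can be read by one shallow layer of local measurements, in a way that survives the loss of any disc?
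\end{quote}

The corresponding problem for unitary gates has been much studied. Bravyi and K\"onig \cite{BK} showed that a constant depth circuit on a two dimensional stabilizer code gives only Clifford gates. Beverland, Buerschaper, K\"onig, Pastawski, Preskill and Sijher \cite{BBKPPS} obtained restrictions for general anyons, and showed in particular that Fibonacci anyons have no nontrivial protected gate. These arguments use the fact that a shallow circuit preserves locality. They do not apply to a measurement, because the classical decoder is an arbitrary function of all the outcomes.

For measurements, the closest work that we know is that of Shen and Zhong \cite{SZ}. They give a conditional obstruction to measuring a magic axis of the surface code, and suggest that a general counterpart of \cite{BK} should hold. In another direction, Sohal and Prem \cite{SP} and Ellison and Cheng \cite{EC} propose to describe decohered topological states by possibly degenerate braided categories. In their examples the classical memory is carried by transparent anyons. We know of no general theorem, and of no previous obstruction for the Fibonacci code. The precise formulation of the problem, given in Section 2.3, is ours.

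This paper solves the problem in two steps.
\begin{itemize}
\item In Section 3 we prove that all the observables read by a given shallow measurement are Wilson networks of one symmetric subcategory $\cE\subset\cZ$ (Theorem~\ref{main}).
\item In Section 4 we prove that every symmetric subcategory occurs, including those which contain fermions (Theorem~\ref{converse}). We then determine the codes in which a complete basis can be read.
\end{itemize}

The first step rests on one observation. Two functions of the outcomes commute \emph{locally}, so they still commute after being lifted to an immersed surface on which their supports cross only once. Braiding was extracted from overlapping operators by Haah \cite{Haah}, and lattice systems were pulled back along immersions by Hastings \cite{Has}. The second step uses a gauge field algebra on a graph, as in \cite{AGS,BR}, for the group given by the Doplicher--Roberts theorem \cite{DR}. It is a non-abelian relative of the measurement of a logical Pauli operator by gauging \cite{WY}.

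\section{String-net codes and Wilson networks}

\subsection{Modular categories and algebras associated to surfaces}

The center $\cZ$ is a unitary modular category. We write $d_U$ for dimensions and $s_{UY}$ for the unnormalized $S$-matrix. Subcategories are always fusion subcategories. The centralizer $\cK'$ of $\cK$ consists of the objects whose double braiding with all objects of $\cK$ is trivial. We call $\cK$ \emph{symmetric} if $\cK\subset\cK'$.

We use three results of M\"uger \cite{Mu}:
\begin{itemize}
\item $\cK''=\cK$;
\item a simple object $U$ lies in $\cK'$ if and only if $s_{UY}=d_Ud_Y$ for all $Y\in\Irr\cK$;
\item a small circle coloured by $\omega_\cK=\sum_{Y\in\Irr\cK}d_YY$ around a simple strand $U$ acts by $\dim\cK$ if $U\in\cK'$, and by $0$ otherwise (the \emph{killing property}).
\end{itemize}

We work in the unitary topological field theory of $\cZ$ \cite{Tu}. Surfaces are compact and oriented, and may have marked points coloured by objects of $\cZ$. When the boundary circles of $R$ are labelled by simple objects $U=(U_1,\dots,U_m)$, called \emph{fluxes}, the theory gives a Hilbert space $V(R;U)$. We put
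\[
\cV(R)=\bigoplus_U V(R;U),\qquad \cA(R)=\bigoplus_U\End V(R;U).
\]
A \emph{network} is a coloured ribbon graph in $R\times[0,1]$ whose free ends are the marked points at the top and at the bottom. It defines an element of $\cA(R)$. If $R\subset T$, then $\cA(R)$ acts on $\cV(T)$ by inclusion of networks.

A \emph{spine} of $R$ is a graph of which $R$ is a regular neighbourhood, and whose vertices include the marked points. Colour its edges by simple objects, and let $E_v$ be the tensor product of the colours leaving a vertex $v$. The space of coupons at $v$ is $H_v=\Hom(Y,Y\otimes E_v)$, where $Y$ is the colour of $v$ if $v$ is marked, and $Y=\one$ otherwise.

\begin{proposition}[Networks and cutting]\label{networks}
\
\begin{enumerate}
\item If every component of $R$ has a boundary, the networks on a spine give a linear isomorphism
\begin{equation}\label{basis}
\bigoplus_{\rm colourings}\ \bigotimes_v H_v\ \cong\ \cA(R).
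\end{equation}
\item Let $R$ lie in the interior of $T$, and let $\Pi$ be the projector on given fluxes $Y_i$ through the boundary circles of $R$. Cap these circles, on both sides, by discs with one marked point carrying the corresponding flux. This turns $R$ into a closed surface $\bar R$ and $T\setminus R$ into a surface $O$. Then $\Pi\cV(T)=V(\bar R)\otimes\cV(O)$, and for every network $w$,
\begin{equation}\label{cut}
\Pi w\Pi=\sum_\beta w_{\rm in}(\beta)\otimes w_{\rm out}(\beta^\vee).
\end{equation}
Here the strands cut by each circle are joined to a coupon at the marked point of its cap, and $\beta$, $\beta^\vee$ run over dual bases of the spaces of these coupons.
\end{enumerate}
\end{proposition}

\proof
Both parts are standard consequences of the gluing axioms \cite{Tu}. For quantum groups, the first is the representation theorem of Alekseev and Schomerus \cite{AS}.

The manifold $R\times[0,1]$ is a union of handlebodies. The left side of (\ref{basis}) is the usual description of the space of its boundary by coloured graphs. The right side is the same space, cut along $\partial R$.

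For the second part, the two projectors close each annulus of $\partial R\times[0,1]$ into a sphere. This sphere is pierced by the cut strands and twice by $Y_i$. We cut along these spheres and insert dual bases.
\qed

\subsection{Lattice Hilbert spaces, gluing and compression}

To each triangle of a triangulated surface $R$ we attach the space
\[
\bigoplus_{a,b,c\in\Irr\cC}\Hom_\cC(\one,a\otimes b\otimes c),
\]
tensored with an ancilla of arbitrary finite dimension. Let $H_R$ be the tensor product of these spaces. The subspace $\cH(R)\subset H_R$ is defined by three conditions: each ancilla is in a fixed state, the labels match across every interior edge, and the Levin--Wen projector of every interior vertex equals $1$. We write $P_R$ for the projector on $\cH(R)$.

We use the following known description of this space. It is the string-net description of the Turaev--Viro theory on surfaces with boundary \cite{KKR,Kir}, combined with the identification of that theory with the theory of $\cZ$ \cite{TV}. A detailed unitary treatment for planar regions is given in \cite{BoK}.

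\begin{proposition}[Structure of the ground spaces]\label{lattice}
There is a unitary isomorphism
\[
\cH(R)\cong\bigoplus_U V(R;U)\otimes\bigotimes_c M_c(U_c),
\]
where $c$ runs over the boundary circles. The nonzero Hilbert space $M_c(U)$ depends only on $U$ and on the triangulated circle $c$.

Suppose that $T$ is obtained by gluing $R$ and $R'$ along some boundary circles. Then $\cH(T)$ is the subspace of $\cH(R)\otimes\cH(R')$ in which, for each glued circle $c$, the two fluxes are dual and the two multiplicity spaces are in a unit vector $\Omega_{c,U}$ depending only on $c$ and $U$. The resulting identification of the spaces $V$ is the gluing isomorphism of the field theory.
\end{proposition}

In terms of tube algebras, the $M_c(U)$ are the irreducible modules of the tube algebra of $c$, and the constraints along $c$ compute the tensor product over this algebra.

\begin{lemma}[Compression]\label{compression}
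To every operator $K$ on $H_R$ one can associate $\widehat K\in\cA(R)$, linearly and with $\|\widehat K\|\le\|K\|$, so that
\[
P_TKP_T=\widehat K\,P_T
\]
for every triangulated surface $T$ containing $R$ in its interior. If $K_1,\dots,K_k$ act on disjoint subsurfaces in the interior of $T$, then $P_TK_1\cdots K_kP_T=\widehat K_1\cdots\widehat K_kP_T$.
\end{lemma}

\proof
Take the diagonal block of $P_RKP_R$ with fluxes $U$. Define the component of $\widehat K$ in $\End V(R;U)$ as the partial expectation of this block in the vector $\bigotimes_c\Omega_{c,U_c}$. The other blocks do not contribute to $P_TKP_T$, because $K$ does not change the fluxes seen from $T\setminus R$. The first formula now follows from Proposition~\ref{lattice}. The second is the first, applied to a disjoint union.
\qed

The important point is that $\widehat K$ does not depend on $T$.

\subsection{Erasures, shallow measurements and protected observables}

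We fix a closed connected oriented Riemannian surface $\Sigma$ of genus $g$. It has $b\ge1$ marked points $z_i$, coloured by simple objects $Y_i$, and we assume $2g+b\ge2$. The logical space is $V=V(\Sigma)$, which we assume to be nonzero. The code without encoded anyons is the case $b=1$, $Y_1=\one$.

\begin{definition}[Erasures, roses and ribbons]
An \emph{erasure} is a union of $b$ disjoint smooth closed discs, the $i$-th of which contains $z_i$ in its interior.

A \emph{rose} is an embedded graph with one vertex whose complement consists of $b$ open discs, each containing one marked point. Its \emph{dual graph} has the marked points as vertices, and one edge crossing each edge of the rose.

A \emph{ribbon} is a regular neighbourhood of a rose which avoids the marked points. It consists of a disc around the vertex and one band $[0,1]^2$ along each edge. The arcs $\{t\}\times[0,1]$ transverse to the edge are the \emph{cross-cuts} of the band.
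\end{definition}

The closure of the complement of a ribbon $N$ is an erasure, and $V$ is the sector of $\cV(N)$ with fluxes $Y_i$. Every erasure is disjoint from some rose. When $b=1$, every smooth closed disc is contained in an erasure.

\begin{definition}[Wilson algebra of a subcategory]
For $\cK\subset\cZ$, we denote by $\cW(\cK)\subset\End V$ the span of the closed $\cK$-coloured graphs which avoid the vertical lines through the marked points.
\end{definition}

This is a unital $*$-algebra. It is spanned by the $\cK$-coloured networks on any one rose: push the graph into a ribbon and fuse parallel strands. The algebras $\cW(\cK)$ and $\cW(\cK')$ commute. In particular $\cW(\cE)$ is commutative when $\cE$ is symmetric.

Now take a sequence of triangulations of $\Sigma$, indexed by $n$, whose mesh tends to $0$. Each $z_i$ lies in the interior of a triangle. We remove this triangle and fix a unit vector in the multiplicity space of flux $Y_i$. If $Y_i=\one$ we may keep the triangle instead. This identifies $V$ with a code space, whose projector we call $P_n$.

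On the $n$-th lattice, a fixed subsurface always stands for a subcomplex obtained by moving each of its boundary circles to an isotopic simple edge path at distance $o(1)$. The spaces $\cV$ and the algebras $\cA$ then do not depend on $n$.

\begin{definition}[Shallow measurement]
A shallow measurement consists, for each $n$, of finitely many commutative unital $*$-algebras of operators $\cM_{n,x}$, indexed by points $x\in\Sigma$. They commute with one another, and $\cM_{n,x}$ is supported within distance $r_n$ of $x$, where the \emph{range} $r_n$ tends to $0$. For $C\subset\Sigma$ we denote by $\cM_n(C)$ the algebra generated by the $\cM_{n,x}$ with $x\in C$.
\end{definition}

Thus $\cM_n(C)$ is the algebra of all functions of the outcomes obtained in $C$. On a regular lattice of linear size $L$, a local circuit of depth $o(L)$ followed by a measurement of each site is a shallow measurement. Since the ancillas are arbitrary, the definition also covers local noise, local generalized measurements and local feedforward.

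\begin{definition}[Protected observable]
A Hermitian operator $D\in\End V$ is \emph{protected} for a shallow measurement if, for every erasure $\Delta$, there are Hermitian operators $F_n\in\cM_n(\Sigma\setminus\Delta)$ such that
\begin{equation}\label{protected}
\|F_n\|\le\|D\|,\qquad \|(F_n-D)P_n\|\longrightarrow0 .
\end{equation}
\end{definition}

Equivalently, some decoder finds the eigenvalue of $D$ from the outcomes outside $\Delta$, with a probability of error tending to $0$. The decoder may depend on $\Delta$, and no uniformity in $\Delta$ is required.

\section{Computation of the protected observables}

The purpose of this section is to establish the following result.

\begin{theorem}[Protected observables are symmetric Wilson networks]\label{main}
For every shallow measurement there is a symmetric subcategory $\cE\subset\cZ$ such that all the protected observables lie in $\cW(\cE)$.
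\end{theorem}

The proof consists of two lemmas. The first belongs to the field theory and computes a commutant. The second shows that a protected observable lies in such a commutant.

\subsection{The commutant of the networks on the dual graph}

\begin{lemma}[Duality]\label{duality}
Let $\Theta$ be the dual graph of a rose $\Gamma$. If $D\in\End V$ commutes with all the networks on $\Theta$ whose edges are coloured by $\cK$, then $D\in\cW(\cK')$.
\end{lemma}

\proof
For each colouring of $\Theta$ by simple objects of $\cK$ and each vertex $z_i$, choose a basis of coupons consisting of isometries $Y_i\to Y_i\otimes E_{z_i}$ with orthogonal ranges. Let $B$ run over the resulting networks, and let $c_B$ be the product of the dimensions of the edge colours of $B$. For $Q\in\End V$ put
\[
\Phi(Q)=\sum_B c_B\,B\,Q\,B^\dagger .
\]
We claim that $\Phi(Q)\in\cW(\cK')$.

By (\ref{basis}), $Q$ is a combination of networks in a ribbon $N$ of $\Gamma$. Place them at middle height, between $B^\dagger$ and $B$. Above each $z_i$ the two coupons face each other. Their sum over the basis is the projector of $Y_i\otimes E_{z_i}$ on its component of type $Y_i$. Since $\cZ$ is modular, this projector is given by vertical strands surrounded by a horizontal circle, coloured by a combination of simple objects which depends only on $Y_i$.

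After this replacement, the upper and lower copies of each edge of $\Theta$ close up into an unknot. The sum over its colours makes its colour $\omega_\cK$. These unknots bound disjoint vertical discs lying over the edges of $\Theta$.

Now enlarge each horizontal circle, at middle height, until it lies along $\partial N$, and fuse it with $Q$. We obtain a combination of networks on $\Gamma$ in which every edge is surrounded by one of the unknots. By the killing property, only the terms with all their colours in $\cK'$ remain. This proves the claim.

In particular $\Phi(1)\in\cW(\cK')$. The trivial colouring shows that $\Phi(1)\ge1$, so $\Phi(1)$ is invertible in $\cW(\cK')$. If $D$ commutes with every $B$, then $\Phi(D)=D\,\Phi(1)$, and so $D\in\cW(\cK')$.
\qed

\subsection{The colours of a measurement and plumbing of ribbons}

Fix a shallow measurement. From now on limits are taken along a fixed free ultrafilter, so that every bounded sequence in a finite dimensional space converges.

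Let $\ell$ be half the diameter of $\Sigma$. We call a ribbon \emph{$\eta$-thin} if all its cross-cuts have diameter less than $\eta$ and the core of each band has diameter greater than $\ell$.

\begin{definition}[Colours of a measurement]
A \emph{test element} of a ribbon $N$ is a limit $\lim\widehat K_n\in\cA(N)$, where $K_n\in\cM_n(C)$ is a bounded sequence and $C$ is a compact subset of the interior of $N$.

Its \emph{colours} are the simple objects which appear on some edge, with either orientation, in a nonzero term of its decomposition (\ref{basis}). We denote by $S_\eta$ the set of colours of all the test elements of all $\eta$-thin ribbons.
\end{definition}

The finite sets $S_\eta$ decrease as $\eta$ decreases. They are therefore equal to one set $S$ for all $\eta\le\eta_0$, for some $\eta_0>0$. Let $\cS$ be the subcategory generated by $S$, and let $\cS\vee\cS'$ be the subcategory generated by $\cS$ and $\cS'$.

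\begin{lemma}[Plumbing]\label{plumbing}
A protected observable $D$ commutes with all the networks on $\Theta$ whose edges are coloured by $\cS\vee\cS'$.
\end{lemma}

\proof
Every simple object of $\cS\vee\cS'$ is a summand of a tensor product of elements of $S\cup\Irr\cS'$. It is therefore enough to consider the networks
\[
\Theta(U_1,\dots,U_k;\beta)
\]
obtained as follows. The edges of $\Theta$ are replaced by $k$ parallel strands in all, with colours $U_i\in S\cup\Irr\cS'$, and the coupons $\beta$ are arbitrary. Each strand crosses the rose $\Gamma$ once. We say that $i$ is of type I if $U_i\in S$, and of type II otherwise.

\medskip\noindent{\bf Choice of the ribbons.}
Take $\eta\le\eta_0$ with $3k\eta<\ell$. For each $i$ we choose an $\eta$-thin ribbon $N_i$, an element $\kappa_i\in\cA(N_i)$, and a band of $N_i$ on which $U_i$ appears as a colour of $\kappa_i$.
\begin{itemize}
\item For type I we take a test element $\kappa_i=\lim\widehat K_{i,n}$. It exists because $U_i\in S_\eta$.
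\item For type II we take any $\eta$-thin ribbon, and $\kappa_i$ is the loop coloured $U_i$ along one of its edges.
\end{itemize}
Write $\kappa_i=\sum_U\kappa_i^U$, where $U$ is the colour on the chosen band. Then $\kappa_i^{U_i}\ne0$.

We can choose pairwise disjoint cross-cuts $a_i$ of these bands. Indeed, the core of a band is connected and has diameter greater than $\ell$, so it is not covered by the $\eta$-neighbourhoods of the previously chosen cross-cuts. Thicken the $a_i$ to disjoint rectangles, each of which is a piece of its band.

Ambient isotopies fixing the marked points act transitively on ordered families of disjoint discs which avoid those points. They do not change the operators defined by networks. We may therefore move $\Gamma$ and $\Theta$ so that
\begin{itemize}
\item $\Gamma$ meets the $i$-th rectangle exactly in $a_i$;
\item the $i$-th strand crosses $a_i$ along the band, in the direction in which the colour is $U_i$;
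\item every edge of $\Gamma$ has diameter greater than $\ell$.
\end{itemize}
Choose an $\eta_0$-thin ribbon $N$ of $\Gamma$, lying in the interior of a second ribbon $N^+$ which meets the $i$-th rectangle in a narrower rectangle $R_i$.

Apply (\ref{protected}) to the complement of a ribbon slightly smaller than $N$. We obtain operators $F_n$ such that
\[
f_1=\lim\widehat{F_n},\qquad f_2=\lim\widehat{F_n^2}
\]
are test elements of $N$. Their colours lie in $S$. By Lemma~\ref{compression} and (\ref{protected}), their components on the sector $V$ are $D$ and $D^2$.

\medskip\noindent{\bf The plumbed surface.}
Take the disjoint union of $N^+,N_1,\dots,N_k$, and identify the two copies of each $R_i$. Add a thin collar and call the result $T$. The inclusions into $\Sigma$ define an immersion $T\to\Sigma$, along which we pull back the triangulations and the ancillas. In $T$ the ribbons $N_i$ are pairwise disjoint, and each of them crosses $N$ exactly once.

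Lift $F_n$ to $N\subset T$. For $i$ of type I, lift $K_{i,n}$ to $N_i\subset T$, and let $K_n$ be the product of these lifts. We claim that for large $n$,
\begin{equation}\label{commute}
[F_n,K_n]=0\quad\mbox{on }H_T .
\end{equation}
Both operators are polynomials in lifts of the algebras $\cM_{n,x}$. Two such lifts either have disjoint supports, or are supported in a common ball of radius $3r_n$. For large $n$ the immersion is injective on every ball of this radius. In the second case the two lifts therefore commute, because the original algebras do. This proves (\ref{commute}).

\medskip\noindent{\bf Passing to the limit.}
Fix unit vectors in the multiplicity spaces of $\partial T$. This embeds $\cV(T)$ in $\cH(T)$ for each $n$. On $\cV(T)$ we put
\[
K=\prod_{\rm type\ I}\kappa_i,\qquad X=\prod_{\rm type\ II}\kappa_i .
\]
By Lemma~\ref{compression}, the compression of $K_n$ tends to $K$. The operator $X$ commutes with $f_1$ and $f_2$, since its strands are coloured by $\cS'$ and theirs by $\cS$.

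Let $\Pi$ be the projector on the fluxes $Y_i$ through $\partial N$. By Proposition~\ref{networks}, $\Pi\cV(T)=V\otimes\cV(O)$, where $O$ is $T\setminus N$ with its caps. Let $\Psi,\Psi'\in V\otimes\cV(O)$ be eigenvectors of $D\otimes1$, with eigenvalues $\lambda$ and $\lambda'$. Then
\[
\lim\|(F_n-\lambda)X\Psi\|^2
=\langle X\Psi,(f_2-2\lambda f_1+\lambda^2)X\Psi\rangle
=\langle X\Psi,X(D-\lambda)^2\Psi\rangle=0 .
\]
In the same way $\lim\|(F_n-\lambda')\Psi'\|=0$. Since $K_n$ is bounded, (\ref{commute}) gives
\[
(\lambda'-\lambda)\,\langle\Psi',KX\Psi\rangle=\lim\langle\Psi',[F_n,K_n]X\Psi\rangle=0 .
\]
Hence $\Pi KX\Pi$ commutes with $D\otimes1$.

\medskip\noindent{\bf Cutting along $\partial N$.}
The product $KX=\kappa_1\cdots\kappa_k$ is a combination of networks which meet $N$ in $k$ arcs across its bands. Closing these arcs in the caps gives exactly the networks on $\Theta$ described at the start. So (\ref{cut}) reads
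\begin{equation}\label{expansion}
\Pi KX\Pi=\sum_{U'_1,\dots,U'_k}\ \sum_\beta\
\Theta(U'_1,\dots,U'_k;\beta)\otimes
\bigl(\beta^\vee\otimes\kappa_1^{U'_1}\otimes\cdots\otimes\kappa_k^{U'_k}\bigr).
\end{equation}

The surface $O$ has a spine whose vertices are the marked points of the caps and the vertices of the $N_i$. Its edges are the two halves of each cut band and the uncut bands. The second factors in (\ref{expansion}) are written in the decomposition (\ref{basis}) for this spine.

Different lists $(U'_i)$ involve different colourings. For a fixed list, these factors are the tensor products of the basis vectors $\beta^\vee$ with one fixed vector. The nonzero ones are therefore linearly independent operators on $\cV(O)$, by Proposition~\ref{networks}. It follows that the first factor of each nonzero term commutes with $D$. Since $\kappa_i^{U_i}\ne0$ for all $i$, this applies to $\Theta(U_1,\dots,U_k;\beta)$ for every $\beta$.
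\qed

\noindent{\sl Proof of Theorem~\ref{main}:}
Put $\cE=\cS\cap\cS'$. This subcategory is symmetric and does not depend on $D$. Moreover
\[
(\cS\vee\cS')'=\cS'\cap\cS''=\cE .
\]
By Lemmas~\ref{plumbing} and~\ref{duality}, every protected observable lies in $\cW(\cE)$.
\qed

\noindent{\bf Remark:}
The proof uses only norms and supports, and no local dimension enters it. The conclusion therefore persists if the encoding is changed by $o(1)$ in operator norm, or by a unitary which spreads supports by a distance $o(1)$.

\section{A measurement associated to each symmetric subcategory}

We fix erasures $\Delta_1,\Delta_2,\dots$ such that every erasure is contained in one of them. Such a sequence exists because $\Sigma$ has a countable base: every erasure lies in a finite union of basic open sets which itself lies in a slightly larger erasure.

\subsection{Holonomies along open paths and their measurement}

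\begin{theorem}[Every symmetric subcategory occurs]\label{converse}
Let $\cE\subset\cZ$ be symmetric. On every sequence of triangulations whose mesh tends to $0$ there is, with suitable ancillas, a shallow measurement for which every Hermitian element of $\cW(\cE)$ is protected. For each erasure, the error in (\ref{protected}) is exactly zero when $n$ is large.
\end{theorem}

By \cite{DR}, $\cE$ is the category of unitary representations of a finite group $G$ with a central element $z$ satisfying $z^2=1$. On irreducible representations the braiding is the flip multiplied by $(-1)^{|\pi||\pi'|}$, where $\pi(z)=(-1)^{|\pi|}$.

Let $A\in\cE$ be the space of functions on $G$, with the action by left translation. For a representation $\pi$ and a linear form $\varphi$ on it, define a morphism
\[
m_\varphi:\pi\otimes A\to A,\qquad m_\varphi(v\otimes f)(g)=\varphi(g^{-1}v)\,f(g).
\]
It satisfies
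\begin{equation}\label{fields}
m_\varphi\circ(1\otimes m_{\varphi'})=m_{\varphi\otimes\varphi'},\qquad
m_\varphi=\varphi\otimes1_A\quad\mbox{if $\varphi$ is invariant.}
\end{equation}

We add to $\Sigma$ some marked points coloured by $A$, which we call \emph{sites}, each with a fixed tangent direction. Let $p$ be a path between sites and let $\pi$ be irreducible. Draw a horizontal strand $\pi$ along $p$. Attach its ends to the vertical lines of the sites, from the fixed directions, by morphisms $m_\varphi$ for $\pi$ at one end and for $\bar\pi$ at the other. We denote by $\h(p,\pi)$ the span of the operators so obtained. They play the role of the matrix elements of the holonomy along $p$.

\begin{lemma}[Properties of the holonomies]\label{holonomies}
\
\begin{enumerate}
\item $\h(p,\pi)^\dagger=\h(p,\bar\pi)$.
\item Elements of $\h(p,\pi)$ and $\h(p',\pi')$ commute up to the sign $(-1)^{e|\pi||\pi'|}$. Here $e$ is the number of pairs formed by an end of $p$ and an end of $p'$ at the same site.
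\item For a concatenation, $\h(pp',\pi)$ lies in the span of $\h(p,\pi)\,\h(p',\pi)$.
\item Let a rose have a site as its vertex and loops $\gamma_j$. Every closed network on it with colours $\pi_j$, pushed slightly off the sites, lies in the span of $\prod_j\h(\gamma_j,\pi_j)$.
\end{enumerate}
\end{lemma}

\proof
All the strands and all the lines of the sites are coloured by $\cE$. Crossings between them can thus be changed freely, and a change of framing on a strand $\pi$ costs only a sign.

The first property holds because the adjoint of multiplication by a function is multiplication by its conjugate. For the second, exchange the heights of two ends attached to one site. Functions commute, while the braiding differs from the flip by $(-1)^{|\pi||\pi'|}$, so the exchange costs this sign.

The last two properties follow from (\ref{fields}). For the third, take the invariant form to be the pairing of $\pi$ with $\bar\pi$. For the fourth, take it to be the coupon of the network. In both cases, expand the form as a sum of tensor products of linear forms.
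\qed

A site is realized on the lattice by removing a triangle, with boundary $c$, and embedding each $\Hom(U,A)$ isometrically in the tensor product of $M_c(U)$ with an ancilla.

By Proposition~\ref{lattice}, a map given by networks in a disc $Q$, which may create sites, is implemented by an operator supported in $Q$. This operator acts on the factors $V(Q;U)$ and is the identity on the multiplicity spaces of $\partial Q$. In this way an isometry extends to a unitary of $H_Q$, and a commutative $*$-algebra is implemented by a commutative $*$-algebra.

\medskip\noindent{\sl Proof of Theorem~\ref{converse}:}
Choose roses $\Gamma_j$ disjoint from $\Delta_j$, in general position with respect to one another. Fix $k$.

Cut every loop of $\Gamma_1,\dots,\Gamma_k$ into consecutive segments $s_0,\dots,s_{2m}$ of diameter less than $1/k$, with $m\ge1$. We arrange that the crossings between different roses lie in the interiors of segments of odd index, with at most one crossing on each segment. The sites are the subdivision points and the vertices of the roses.

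\medskip\noindent{\bf Preparation.}
For any segment $s$, the spaces $\h(s,\pi)$ generate a commutative $*$-algebra, by Lemma~\ref{holonomies}. If $s$ has odd index, we create its two sites in a common eigenvector of this algebra in $\Hom(\one,A\otimes A)$. We create the site at the vertex of each rose through the inclusion $\one\subset A$.

Each of these isometries is supported in a small disc, and two layers of gates suffice to perform them all. Let $\mathsf U$ be this circuit, and let $J$ be the isometry that it induces on $V$. Since crossings may be changed freely, the holonomies of the odd segments act by scalars on the range of $J$. For the same reason $wJ=Jw$ for every closed $\cE$-coloured network $w$.

\medskip\noindent{\bf Measurement.}
For each even segment $s$ other than $s_0$ and $s_{2m}$, we measure the algebra generated by the $\h(s,\pi)$. At the vertex of each rose, we measure the algebra generated by the products
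\[
\h(s_0,\pi)\,\h(s_{2m},\pi),
\]
taken over all loops of the rose and all $\pi$. By the first two parts of Lemma~\ref{holonomies}, this is also a commutative $*$-algebra, because the signs occur in pairs.

These algebras are supported in pairwise disjoint discs. We index each of them by a point of its rose. Their conjugates by $\mathsf U$ form a commuting family of range $O(1/k)$.

\medskip\noindent{\bf Decoding.}
Let $D\in\cW(\cE)$ be Hermitian and let $j\le k$. Write $D$ as a combination of networks on $\Gamma_j$. By the last two parts of Lemma~\ref{holonomies}, each network is a combination of products of holonomies of segments, with the same $\pi$ all along each loop.

Reorder each product, at the cost of a sign, so that the odd segments act first and the two end segments of each loop are adjacent. On the range of $J$ the odd segments become scalars. What remains lies in the algebra measured along $\Gamma_j$. We thus obtain a function $F$ of the outcomes on $\Gamma_j$ such that
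\[
FJ=JD .
\]
Every outcome of nonzero probability gives $F$ a value in the spectrum of $D$. We set $F=0$ on the outcomes where this fails. Then $F$ is Hermitian and $\|F\|\le\|D\|$, and $\mathsf U^\dagger F\mathsf U$ reads $D$ without error from the outcomes outside $\Delta_j$.

For fixed $k$, this construction works on all sufficiently fine triangulations. It remains to let $k=k(n)$ tend to infinity slowly enough.
\qed

\subsection{Complete readout and examples}

\begin{proposition}[Complete readout]
Consider the code without encoded anyons on a surface of genus $g\ge1$. Some shallow measurement has a protected observable with simple spectrum if and only if $\cZ$ has a subcategory $\cE$ with $\cE=\cE'$.
\end{proposition}

\proof
In this case the $\cK$-coloured networks on $\Theta$ span $\cW(\cK)$. Lemma~\ref{duality} then says that the commutant of $\cW(\cK)$ is $\cW(\cK')$. If $\cE=\cE'$, the algebra $\cW(\cE)$ is therefore maximal abelian, and Theorem~\ref{converse} applies.

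Conversely, suppose that a protected observable has simple spectrum. By Theorem~\ref{main}, $\cW(\cE)$ is maximal abelian for some symmetric $\cE$. Hence $\cW(\cE')=\cW(\cE)$ is commutative.

Let $\psi$ be the vector of an empty handlebody, and let $\delta$ and $\gamma$ be the meridian and the longitude of one handle. Take simple objects $U,Y\in\cE'$. The loop $Y$ along $\delta$ acts on $\psi$ by $d_Y$. It acts by $s_{UY}/d_U$ on the nonzero vector obtained from $\psi$ by the loop $U$ along $\gamma$. The two loops commute, so $s_{UY}=d_Ud_Y$. Thus $\cE'\subset\cE''=\cE$.
\qed

Theorem~\ref{main} also has a form which concerns a single lattice.

\begin{proposition}[Lower bound on the range]
Let $D\in\End V$ be Hermitian, and suppose that it lies in $\cW(\cE)$ for no symmetric $\cE$. Then there are $k$ and $\epsilon>0$ with the following property. For every triangulation of mesh less than $\epsilon$ and every commuting family of local measurements of range less than $\epsilon$, there is $j\le k$ such that
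\[
\|(F-D)P\|\ge\epsilon
\]
for all Hermitian functions $F$ of the outcomes outside $\Delta_j$ with $\|F\|\le\|D\|$. Here $P$ is the code projector.
\end{proposition}

\proof
Otherwise there is a counterexample with $k=n$ and $\epsilon=1/n$ for each $n$. These counterexamples form a shallow measurement for which $D$ is protected, contrary to Theorem~\ref{main}.
\qed

On a regular lattice, a protected measurement of such a $D$ by a local circuit therefore needs a depth proportional to the linear size. We give three examples.
\begin{enumerate}
\item {\bf The Fibonacci code.} Here $\cZ={\rm Fib}\boxtimes{\rm Fib}^{\rm rev}$. Its four subcategories are nondegenerate, so the only symmetric one is trivial. Every protected observable is a scalar, in any genus and with any encoded anyons.
\item {\bf The toric code.} The nontrivial symmetric subcategories are generated by $e$, by $m$ and by the fermion $em$. Every protected observable is a function of commuting logical Pauli operators. In particular a magic axis such as $(X+Z)/\sqrt2$ is never protected, whatever local gates and ancillas are used.
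\item {\bf The doubled Ising code.} The fermions $\psi$ and $\bar\psi$ generate a symmetric subcategory equal to its centralizer. A complete basis of the code without encoded anyons can thus be read, although $\cZ$ is not the double of any finite group, twisted or not.
\end{enumerate}

\noindent{\bf Remark:}
These results have three limits. Theorem~\ref{main} does not cover several rounds of measurement linked by global classical feedforward. It assumes protection against all erasures, and says nothing about schemes which tolerate only sparse random faults. Finally, Theorem~\ref{converse} gives protection against each fixed erasure, and we do not claim that its measurement has a noise threshold.

\end{document}
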